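\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Gr}{\mathcal{G}r}
\newcommand{\SGr}{\mathcal{SG}r}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
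\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{The equations defining affine Grassmannians in all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simply connected semisimple group. A representation of $G$ that is faithful on the Lie algebra places the affine Grassmannian of $G$ inside the Sato Grassmannian. For the defining representation of $SL_n$, Muthiah, Weekes, and Yacobi proved that the image is a linear section, as conjectured by Kreiman, Lakshmibai, Magyar, and Weyman. We show that in characteristic zero this holds for every group and every such representation. In fact Pl\"ucker relations and linear forms generate the entire homogeneous ideal, and we list the linear forms. In characteristic $p$, Frobenius twists give counterexamples. For simple $G$, under a mild condition on $p$, we prove the statement for all sums of restricted simple modules: always on points, and scheme-theoretically when each summand is self-dual or has dimension prime to $p$.
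\end{abstract}

\maketitle

\section{Introduction}

Let $\Bbbk$ be an algebraically closed field and $G$ a simply connected semisimple group over $\Bbbk$. Let $V$ be a representation of $G$ on which the Lie algebra $\fg$ acts faithfully. Sending a loop $g$ to the lattice $gV[[t]]$, and the lattice to its Pl\"ucker vector, gives closed embeddings
\begin{equation}\label{eq:embedding}
\Gr_G \hookrightarrow \SGr \hookrightarrow \PP(\cF).
\end{equation}
Here $\Gr_G$ is the affine Grassmannian, while $\SGr$ and $\cF$ are the Sato Grassmannian and the Fermion Fock space of $V((t))$, both in charge $0$. Let $W\subseteq\cF$ be the linear span of $\Gr_G$, and form the ind-scheme
\[
\cZ=\SGr\cap\PP(W).
\]
Then $\Gr_G\subseteq\cZ$, with equality exactly when linear equations cut out $\Gr_G$ in $\SGr$.

For $G=SL(V)$, Kreiman, Lakshmibai, Magyar, and Weyman \cite{KLMW} found the linear forms vanishing on $W$, which they called shuffles, and conjectured that no further equations are needed. Muthiah, Weekes, and Yacobi confirmed this over any base ring.

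\begin{Theorem}[\cite{MWY}]\label{thm:MWY}
If $G=SL(V)$, then $\cZ=\Gr_G$ as ind-schemes.
\end{Theorem}

In \cite[\S 1.1.2]{MWY} they express doubt that this picture extends well outside type A. Our first result extends it to all groups and all representations, and does so at the level of homogeneous ideals.

\begin{Theorem}\label{thm:A}
Suppose $\operatorname{char}\Bbbk=0$. For every $G$ and $V$ as above, the homogeneous ideal of $\Gr_G$ in $\PP(\cF)$ is generated by the Pl\"ucker relations and the linear forms vanishing on $W$. Moreover $\cZ=\Gr_G$ as ind-schemes.
\end{Theorem}

The linear forms are determined in Theorem \ref{thm:linear}. They are spanned by the coordinates of one Casimir operator and the translates of finitely many Pl\"ucker coordinates, which are singled out by a numerical condition.

One would like to remove the assumption on the characteristic, but this is impossible. In every positive characteristic there are faithful semisimple representations for which $\cZ$ has more points than $\Gr_G$ (Proposition \ref{prop:frobenius}). These examples involve Frobenius twists, which suggests allowing only restricted simple modules. Recall that a simple module is \emph{restricted} if its highest weight $\lambda$ satisfies $\langle\lambda,\alpha^\vee\rangle<p$ for all simple roots $\alpha$. We impose the following condition on $p=\operatorname{char}\Bbbk$:
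\begin{equation}\label{eq:H}
p\neq2,\qquad p\nmid n\ \text{ if }G=SL_n,\qquad p\neq3\ \text{ if $G$ has type $G_2$ or $E_6$}.
\end{equation}

\begin{Theorem}\label{thm:B}
Suppose that $G$ is simple and $p>0$ satisfies \eqref{eq:H}. Let $V$ be a direct sum of restricted simple modules, not all trivial.
\begin{enumerate}
\item We have $\cZ(\Bbbk)=\Gr_G(\Bbbk)$.
\item If each simple summand of $V$ is self-dual or has dimension prime to $p$, then $\cZ=\Gr_G$ as ind-schemes.
\end{enumerate}
\end{Theorem}

The hypothesis in (2) is automatic in types $A_1$, $B_n$, $C_n$, $D_{2n}$, $E_7$, $E_8$, $F_4$, and $G_2$. No lower bound on $p$ in terms of the Coxeter number or of $\dim V$ is required. For example, the theorem applies to the adjoint representation of $E_8$ in every odd characteristic.

\subsection{Some remarks}

\subsubsection{Earlier work in type A}
For $G=SL(V)$, Theorem \ref{thm:A} reduces to the characteristic zero case of \cite[Conjecture 7.1]{MWY}. That case is close to the classical reduction of the KP hierarchy \cite[\S 14.12]{K}, and our contribution is the passage to arbitrary $G$ and $V$. Later work on \cite{MWY} has concentrated on its finite-dimensional shuffle schemes. Those arising from $\Gr_{SL_n}$ are reduced \cite{MWY2}, while Hahn, Nebe, Stanojkovski, and Sturmfels \cite{HNSS} found a non-reduced one for an operator with unequal Jordan blocks.

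\subsubsection{Quadrics for Kac--Moody flag varieties}
In characteristic zero, the ideal of $\Gr_G$ in $\PP(W)$ is generated by quadrics built from the Casimir operator of $\hg$. This goes back to Kostant and Kac--Peterson; see \cite[\S 10.1]{Ku}. Those quadrics depend on $G$. Theorem \ref{thm:A} says that all of them are restrictions of ordinary Pl\"ucker quadrics. The embedding \eqref{eq:embedding} for general $G$ is also familiar from the study of Drinfeld--Sokolov tau functions, as in \cite{CDY}.

\subsubsection{What remains open}
Theorem \ref{thm:B} concerns ind-schemes, as Theorem \ref{thm:MWY} does. We do not determine the homogeneous ideal in positive characteristic, and we do not know whether the hypothesis in part (2) is needed. Unlike \cite{MWY}, we work only over fields.

\subsection{Our approach}

\subsubsection{Comparing Casimir operators}
In characteristic zero, write $\fsl(V)=\fg\oplus\fg^\perp$. The key observation is that loops in $\fg^\perp$ move $W$ into its orthogonal complement (Lemma \ref{lem:compress}). The Casimir equation for $\widehat{\fsl}(V)$ therefore projects onto the Casimir equation for $\hg$. We obtain the former from the Pl\"ucker relations by the conformal embedding behind Frenkel's level-rank duality \cite{Fr}.

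\subsubsection{Iwahori-fixed lattices}
In characteristic $p$ no such projection is available. Following \cite{MWY}, we first compute $\cZ$ on the big cell (\S\ref{sec:bigcell}). We must then show that translates of the big cell cover $\cZ$, although $W$ is no longer known to be simple. By Borel's fixed point theorem it is enough to exclude lattices fixed by an Iwahori subgroup. We do this in \S\ref{sec:iwahori}, using the second-order part of a Sugawara identity that survives in characteristic $p$.

\section{Preliminaries}

\subsection{The Fock space}
Fix a maximal torus and a Borel subgroup $T\subset B\subset G$, and a basis $b_1,\dots,b_N$ of $V$ consisting of weight vectors. Put $L_\circ=V[[t]]$ and $L_\infty=t^{-1}V[t^{-1}]$, and let $\pi_+$ and $\pi_-$ be the projections of $V((t))$ onto these two summands. The ind-scheme $\SGr$ is the union over $M$ of the Grassmannians of half-dimensional subspaces of $t^{-M}L_\circ/t^ML_\circ$. We write $[L]$ for a Pl\"ucker vector of $L\in\SGr$.

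A \emph{Maya diagram} $\bm$ is obtained from $\{b_at^i : i\geq0\}$ by removing finitely many vectors and inserting equally many vectors $b_at^i$ with $i<0$. The corresponding semi-infinite wedges form a basis of $\cF$, with dual coordinates $X_\bm$. We write $v_\circ$ and $X_\circ$ for the vacuum $[L_\circ]$ and its coordinate. The homogeneous coordinate ring of $\PP(\cF)$ is the polynomial ring $R$ in the $X_\bm$, and the ideal of $\SGr$ is generated by the Pl\"ucker relations.

The \emph{energy} $E(\bm)$ is the sum of $|i|$ over all removed and inserted vectors. Let $D$ be the energy operator. Its eigenspaces $\cF_E$ are finite-dimensional, with $\cF_0=\Bbbk v_\circ$ and $\cF_1=\End(V)$.

Each $y\in\fgl(V)[t,t^{-1}]$, and also $y=\partial=d/dt$, acts on $\cF$ by a normally ordered derivation $\hat y$. Its commutators with the Clifford operators determine $\hat y$ up to a scalar, which is fixed by $X_\circ(\hat yv_\circ)=0$. Writing $x(j)=\widehat{xt^j}$, we have $x(j)v_\circ=0$ for $j\geq0$, and
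\begin{equation}\label{eq:commutator}
[x(i),y(j)]=[x,y](i+j)+i\,\delta_{i+j,0}\tr(xy).
\end{equation}
See \cite[Chapter 14]{K} and \cite[\S 3]{MWY} for this material.

\subsection{Big cells}
For a group $H$, let $H_-$ be the kernel of evaluation $H[t^{-1}]\to H$ at $t=\infty$. The group $GL(V)_-$ acts linearly on $\cF$ and fixes $X_\circ$. The map $g\mapsto gL_\circ$ identifies $SL(V)_-$ with the locus $X_\circ\neq0$ in $\Gr_{SL(V)}$. The following formulas are standard. They apply to any finite-dimensional space $V$, and a prime denotes $d/dt$.

\begin{Lemma}\label{lem:graph}
Let $g\in GL(V)_-(A)$ for a $\Bbbk$-algebra $A$. Then $gL_\circ$ is the graph of a finite-rank map $\phi_g:L_\circ\to L_\infty$, and:
\begin{enumerate}
\item the entries of the coefficients of $t^{-j}$ in $g$ and in $g^{-1}$, for $j\geq1$, are up to sign Pl\"ucker coordinates of $gv_\circ$;
\item $\tr(\pi_+y\phi_g)=-\Res\tr(y\,g'g^{-1})$ for $y\in\fgl(V)[t,t^{-1}]$;
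\item $g^{-1}\hat yg=\widehat{g^{-1}yg}-\Res\tr(y\,g'g^{-1})$ and $g^{-1}\hat\partial g=\hat\partial+\widehat{g^{-1}g'}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The element of $gL_\circ$ lying over $u\in L_\circ$ is $g\pi_+(g^{-1}u)$. Hence
\[
\phi_g(u)(z)=\Res_w\,k(z,w)u(w),\qquad k(z,w)=\frac{g(z)g(w)^{-1}-1}{w-z}.
\]
The kernel $k$ is a polynomial in $z^{-1},w^{-1}$ divisible by $z^{-1}w^{-1}$. The entries of its coefficients are the matrix entries of $\phi_g$, so they are Pl\"ucker coordinates up to sign. The coefficient of $w^{-1}$ is $g(z)-1$, and that of $z^{-1}$ is $1-g(w)^{-1}$. This proves (1). The trace in (2) equals $\Res\tr(k(t,t)y)$, and $k(t,t)=-g'g^{-1}$.

In (3), the two sides have the same commutators with Clifford operators, so they differ by a scalar. Apply them to $v_\circ$ and take the vacuum coordinate. The scalar vanishes because $X_\circ(\hat ygv_\circ)=\tr(\pi_+y\phi_g)$ and $\pi_+\partial\phi_g=0$.
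\end{proof}

\subsection{The linear span}\label{sec:span}
The kernel of $G\to GL(V)$ is finite, \'etale, and central, so \eqref{eq:embedding} is a closed embedding by \cite[\S 6]{PR} and \cite[Proposition 1.2.6]{Z}. Since $G$ is simply connected, $\Gr_G$ is reduced and is the union of its Schubert varieties \cite{Fa,PR}. Each of these meets the open cell $G_-L_\circ$ in a dense subset. Therefore
\begin{equation}\label{eq:span}
W=\Span\{gv_\circ : g\in G_-(\Bbbk)\}.
\end{equation}
When $V$ varies we write $\cF(V)$, $W(V)$, and $\cZ(V)$. For a trivial representation we put $W(V)=\Bbbk v_\circ$.

By a \emph{test ring} we mean a local Artinian $\Bbbk$-algebra $A$ with residue field $\Bbbk$. The group $G(A((t)))$ acts projectively on $\cF\otimes A$ and preserves $\Gr_G$. It therefore preserves $W\otimes A$ and $\cZ(A)$. The same is true of loop rotation. By Theorem \ref{thm:MWY},
\begin{equation}\label{eq:inSL}
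\cZ\subseteq\Gr_{SL(V)}.
\end{equation}
If $V=V'\oplus V''$, then $\cF(V')\otimes\cF(V'')$ is the subspace of $\cF(V)$ fixed by the $\Gm$ that scales $V'$. By \eqref{eq:span},
\begin{equation}\label{eq:sum}
W(V)\subseteq W(V')\otimes W(V'').
\end{equation}

\section{The homogeneous ideal in characteristic zero}

In characteristic zero all our data are defined over $\mathbb Q$, and the assertions are insensitive to field extension. So we take $\Bbbk=\CC$. A Hermitian form on $V$ invariant under a compact form of $G$ makes $\cF$ a unitary $\hg$-module. It is thus a direct sum of irreducible integrable highest weight modules, and $W=U(\hg)v_\circ$ is one of them.

\subsection{Sugawara operators}
Let $\fa$ be a simple Lie algebra with dual Coxeter number $h^\vee$. Normalize its invariant form so that long roots have square length $2$, and choose dual bases $J_a$, $J^a$. On a positive energy module of level $\ell$, put
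\[
D^\fa=\frac1{2(\ell+h^\vee)}\sum_a\Big(J_a(0)J^a(0)+2\sum_{j>0}J_a(-j)J^a(j)\Big).
\]
This is the zero mode of a Virasoro action of central charge $\ell\dim\fa/(\ell+h^\vee)$. For reductive $\fa$ we sum over the factors. A one-dimensional factor has $h^\vee=0$ and central charge $1$.

We use the coset construction in the following form \cite{GKO,GO}; see also \cite[Chapter 12]{K}.

\begin{Theorem}\label{thm:GKO}
Let $\fa\subseteq\fgl(V)$ be a subalgebra closed under Hermitian adjoints. On $\cF$, the operator $D-D^\fa$ is positive semidefinite and commutes with $\widehat\fa$. It is zero if the central charge of $\fa$ equals $\dim V$.
\end{Theorem}

In particular $D=D^\fg=D^{\fsl(V)}$ on $W$, since both differences kill $v_\circ$ and commute with $\hg$.

Fix $m\geq2$. For a subspace $\fa\subseteq\fsl(V)$ on which the trace form is nondegenerate, choose bases $Y_a$, $Y^a$ that are dual for the trace form. Define an operator on $\cF^{\otimes m}$ by
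\[
C_\fa=\sum_{r<s}\ \sum_{j\in\ZZ}\ \sum_aY_a(j)^{(r)}\,Y^a(-j)^{(s)},
\]
where superscripts indicate tensor factors. Only finitely many terms are nonzero on any vector. If $\fa$ is a simple subalgebra, the trace form is $d$ times the normalized form, where $d>0$ is the Dynkin index. The diagonal action on $\cF^{\otimes m}$ has level $md$, and expanding its Sugawara operator gives
\begin{equation}\label{eq:expand}
(md+h^\vee)D^\fa=(d+h^\vee)\sum_r(D^\fa)^{(r)}+d\,C_\fa.
\end{equation}

\subsection{From Pl\"ucker relations to Casimir equations}
Let $U_m\subseteq\cF^{\otimes m}$ be the span of the vectors $[L]^{\otimes m}$ for $L\in\SGr(\CC)$.

\begin{Lemma}\label{lem:levelrank}
If $v\in U_m\cap W^{\otimes m}$, then $C_{\fsl(V)}v=(m-1)Dv$.
\end{Lemma}

\begin{proof}
Identify $\cF^{\otimes m}$ with the zero weight space of $\fgl_m$ in $\cF(V\otimes\CC^m)$. The vector $[L]^{\otimes m}=[L\otimes\CC^m]$ spans a $\fgl_m$-stable line of weight zero. Hence $\fgl_m$ kills $v$.

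For $j\geq0$, the operator $\id(j)$ commutes with $\hg$ and kills $v_\circ$, so it kills $W$. Thus $v$ is killed by all diagonal matrices in $\fgl_m[t]$. Together with $\fgl_m$ these generate $\fgl_m[t]$, and so $D^{\fgl_m}v=0$.

The subalgebra $\fsl(V)\oplus\fgl_m$ of $\fgl(V\otimes\CC^m)$ has central charge
\[
\frac{m(N^2-1)}{m+N}+\frac{N(m^2-1)}{m+N}+1=mN.
\]
Theorem \ref{thm:GKO} now gives $Dv=D^{\fsl(V)}v$. Apply \eqref{eq:expand} with $d=1$ and $h^\vee=N$, using $D^{\fsl(V)}=D$ on each factor $W$.
\end{proof}

Let $\fg^\perp$ be the orthogonal complement of $\fg$ in $\fsl(V)$ for the trace form. Let $\Pi:\cF\to W$ be the orthogonal projection, which commutes with $\hg$ and $D$.

\begin{Lemma}\label{lem:compress}
We have $\Pi\,y(j)\,w=0$ for all $y\in\fg^\perp$, $j\in\ZZ$, and $w\in W$.
\end{Lemma}

\begin{proof}
Let $M$ be the span of all the vectors $y(j)w$, and let $M_0$ be the span of the vectors $y(j)v_\circ$. For $x\in\fg$ and $y\in\fg^\perp$, the central term in \eqref{eq:commutator} vanishes and $[x,y]\in\fg^\perp$. It follows that $M=U(\hg)M_0$, and that $M_0$ is stable under $\fg[t]$. Thus $M=U(t^{-1}\fg[t^{-1}])M_0$, which lies in positive energy. The submodule $\Pi(M)$ of the irreducible module $W$ therefore does not contain $v_\circ$, so it is zero.
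\end{proof}

\begin{Proposition}\label{prop:intersection}
We have $U_m\cap W^{\otimes m}\subseteq U(\hg)\,v_\circ^{\otimes m}$.
\end{Proposition}

\begin{proof}
Let $v$ lie in the intersection. We have $C_{\fsl(V)}=C_\fg+C_{\fg^\perp}$, and $\Pi^{\otimes m}C_{\fg^\perp}v=0$ by Lemma \ref{lem:compress}. Applying $\Pi^{\otimes m}$ to Lemma \ref{lem:levelrank} gives
\begin{equation}\label{eq:casimir}
C_\fg v=(m-1)Dv.
\end{equation}
Write $\fg=\bigoplus_i\fg_i$ as a sum of simple ideals, with Dynkin indices $d_i$ and dual Coxeter numbers $h_i^\vee$. Then $W=\bigotimes_iW_i$, where $W_i$ is irreducible of highest weight $d_i\Lambda_0$. Let $D_i=\sum_r(D^{\fg_i})^{(r)}$ be the energy operator of $W_i^{\otimes m}$. By \eqref{eq:expand}, equation \eqref{eq:casimir} reads
\[
\sum_i\frac{md_i+h_i^\vee}{d_i}\,\big(D_i-D^{\fg_i}\big)v=0.
\]

We finish with the argument of Kostant and Kac--Peterson. Put $\Lambda=md_i\Lambda_0$. On a component of $W_i^{\otimes m}$ with highest weight $\Lambda'$, the operator $2(md_i+h_i^\vee)(D_i-D^{\fg_i})$ acts by
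\[
|\Lambda+\hat\rho|^2-|\Lambda'+\hat\rho|^2=(\Lambda-\Lambda',\ \Lambda+\Lambda'+2\hat\rho).
\]
This is positive unless $\Lambda'=\Lambda$, because $\Lambda-\Lambda'$ is a sum of simple roots and $\Lambda,\Lambda'$ are dominant. So $v$ lies in the tensor product of the top components, which is $U(\hg)v_\circ^{\otimes m}$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:A}}\label{sec:proofA}
Let $\mathcal I\subset R$ be the ideal of $\Gr_G$. Let $\mathcal J\subseteq\mathcal I$ be generated by the Pl\"ucker relations and the linear forms vanishing on $W$. Both ideals are graded by degree and energy, with finite-dimensional pieces, and they agree in degree one.

For $m\geq2$ we compare their annihilators among the symmetric tensors in $\cF^{\otimes m}$. The annihilator of $\mathcal J_m$ is $U_m\cap W^{\otimes m}$. The annihilator of $\mathcal I_m$ is a $\hg$-submodule containing $v_\circ^{\otimes m}$. Proposition \ref{prop:intersection} thus gives $\mathcal I_m\subseteq\mathcal J_m$, and so $\mathcal I=\mathcal J$.

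To pass to ind-schemes, we use a consequence of Littelmann's standard monomial theory \cite{L}. For a symmetrizable Kac--Moody algebra and a dominant weight $\Lambda$, the ideal of any Schubert variety in $\bigoplus_mV(m\Lambda)^*$ is generated in degree one. Let $Y\subset\Gr_G$ be a Schubert variety and $W_Y$ its linear span. Then the ideal of $Y$ in $R$ is generated by the Pl\"ucker relations and the linear forms vanishing on $W_Y$. Hence $\SGr\cap\PP(W_Y)=Y$ as schemes. The spaces $W_Y$ exhaust $W$, so taking the union gives $\cZ=\Gr_G$. \qed

\begin{Corollary}
In characteristic zero the following hold.
\begin{enumerate}
\item Every Schubert variety of $\Gr_G$ has a prime ideal generated by linear forms in any of the finite-dimensional Grassmannians of $\SGr$ that contains it.
\item For any closed embedding $G\subseteq H$ of simply connected semisimple groups and any faithful representation of $H$, the ideal of $\Gr_G$ in the resulting homogeneous coordinate ring of $\Gr_H$ is generated by linear forms.
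\end{enumerate}
\end{Corollary}

\begin{proof}
In both cases the ideal is the image of an ideal of $\Bbbk[\SGr]$ that was just shown to be generated in degree one.
\end{proof}

\subsection{The linear equations}
Put $K=D-D^\fg$. Let $\mu=(\mu_i)$ be the $T$-weight of a Maya diagram $\bm$, that is, the sum of the inserted weights minus the sum of the removed ones. Define
\[
c(\bm)=E(\bm)-\sum_i\frac{(\mu_i,\mu_i+2\rho_i)}{2(d_i+h_i^\vee)}.
\]
Let $\cE$ be the set of Maya diagrams other than the vacuum with $c(\bm)=0$. The next proof is modelled on Kostant's study of the Casimir operator on $\bigwedge\fg$ in \cite{Ko}.

\begin{Theorem}\label{thm:linear}
The set $\cE$ is finite. The linear forms in $R$ vanishing on $\Gr_G$ are spanned by
\[
X_\bm\circ K\quad(\bm\text{ arbitrary}),\qquad\qquad X_\bm\circ u\quad(\bm\in\cE,\ u\in U(\hg)).
\]
\end{Theorem}

\begin{proof}
On the weight space of $T\times\Gm$ that contains $\bm$, we have
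\[
K=c(\bm)-\sum_i\frac1{d_i+h_i^\vee}\sum_x x^*x,
\]
where $x$ runs over an orthonormal basis of root vectors in the positive nilpotent part of $\hg_i$. Since $K\geq0$, a weight space with $c=0$ consists of highest weight vectors. In particular its weight is dominant. Only finitely many $\mu$ are dominant at the given levels, and $\mu$ determines $E$ when $c=0$. So $\cE$ is finite.

The only highest weight vectors in $W$ are multiples of $v_\circ$. Hence $X_\bm$ vanishes on $W$ for $\bm\in\cE$, and so all the listed forms vanish on $W$. Conversely, their common kernel is a submodule of $\ker K$. A highest weight vector in this submodule has $c=0$ and is killed by $X_\bm$ for every $\bm\in\cE$. It is therefore a multiple of $v_\circ$. By complete reducibility the common kernel is $W$, and the theorem follows by duality in each energy.
\end{proof}

\begin{Example}
For $G=SL(V)$ we have $K=\frac1N\sum_{j>0}\id(-j)\id(j)$. Its kernel is the common kernel of the shuffle operators, by \cite[\S 4.2]{MWY} and Newton's identities. So $\cE$ is empty.

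For the vector representation of $Spin_N$ with $N\geq5$, we have $d+h^\vee=N$. The lattice $t^{-\epsilon_1}L_\circ$ has energy $1$ and weight $\mu=2\epsilon_1$, and $(\mu,\mu+2\rho)=2N$. Its diagram lies in $\cE$. Here the second family of equations is needed, and it removes the other component of $\Gr_{SO_N}$.
\end{Example}

\section{Big cells in positive characteristic}\label{sec:bigcell}

In this section and the next we assume the hypotheses of Theorem \ref{thm:B}. By \eqref{eq:H}, the center of $G$ has order prime to $p$, the Lie algebra $\fg$ is simple, and its normalized invariant form $(\ ,\ )$ is nondegenerate. The bracket of two root vectors is nonzero whenever the sum of the roots is a root. By Curtis's theorem, restricted simple $G$-modules remain simple over $\fg$ \cite[II.3.15]{J}. We write $e_\alpha,f_\alpha$ for the Chevalley root vectors of a positive root $\alpha$, and $e_s,f_s$ when $\alpha=\alpha_s$ is simple.

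\subsection{Automorphisms of $\fg$}
The following is well known. We include a proof because the scheme structure matters.

\begin{Lemma}\label{lem:aut}
The identity component of the group scheme $\Aut(\fg)$ is the adjoint group $G_{\mathrm{ad}}$.
\end{Lemma}

\begin{proof}
It suffices to show that all derivations are inner. Let $Q\subseteq P$ be the root and weight lattices. Since $\fg$ acts trivially on the $G$-module $\Der(\fg)/\ad\fg$, the weights of this module lie in $Q\cap pP=pQ$. Weights of $\End(\fg)$ have square length at most $8$, whereas nonzero elements of $pQ$ have square length at least $9$. So we need only consider a derivation $\delta$ of weight zero.

After subtracting an inner derivation, we may assume $\delta e_s=0$ for all $s$. Write $\delta f_s=c_sf_s$. Applying $\delta$ to $[[e_s,f_s],e_s]=2e_s$ gives $2c_s=0$. Thus $\delta$ kills a set of generators of $\fg$.
\end{proof}

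\subsection{The big cell of $\cZ$}

\begin{Proposition}\label{prop:bigcell}
Let $A$ be a test ring with maximal ideal $\mathfrak m$. Every point of $\cZ(A)$ at which $X_\circ$ is invertible has the form $hcL_\circ$, where $h\in G_-(A)$ and $c$ acts on each simple summand $V'$ by a scalar $c_{V'}\in1+t^{-1}\mathfrak m[t^{-1}]$. If $V'$ is self-dual or $p\nmid\dim V'$, then $c_{V'}=1$.
\end{Proposition}

\begin{proof}
By \eqref{eq:inSL} the point is $gL_\circ$ with $g\in SL(V)_-(A)$, and $gv_\circ\in W\otimes A$. Lemma \ref{lem:graph}(1) and \eqref{eq:span} give the following principle. Any linear relation among the coefficients of a loop and of its inverse that holds on $G_-(\Bbbk)$ also holds for $g$. In particular, the coefficient of $t^{-1}$ in $g$ lies in $\fg\otimes A$.

Let $x\in\fg$ and $j\geq0$. Over $A[\eps]/\eps^2$, the point
\[
(1+\eps xt^j)\,gL_\circ=g\big(1+\eps\,\pi_-(t^jg^{-1}xg)\big)L_\circ
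\]
also lies in $\cZ$. Here $\pi_-$ denotes the polar part. Applying the last observation to this point, we find that the coefficient of $t^{-j-1}$ in $g^{-1}xg$ lies in $\fg\otimes A$. Thus conjugation by $g^{-1}$ preserves $\fg\otimes A[t^{-1}]$. It is an automorphism there, since its determinant divides the determinant of conjugation on $\fgl(V)$.

We obtain a morphism $\Ad(g):\mathbb A^1_A\to\Aut(\fg)$ that is trivial at $t=\infty$. By Lemma \ref{lem:aut} it lands in $G_{\mathrm{ad}}$. It lifts to an element $h\in G_-(A)$, because $\mu_n$-torsors on $\mathbb A^1_A$ are trivial for $p\nmid n$. Then $c=h^{-1}g$ commutes with $\fg$, and $cL_\circ\in\cZ(A)$.

By the principle above, $c$ preserves each simple summand $V'$. By Schur's lemma it acts there by a scalar $c_{V'}$. This scalar is a unit of $A[t^{-1}]$ with constant term $1$, so it lies in $1+t^{-1}\mathfrak m[t^{-1}]$.

By \eqref{eq:sum} we have $c_{V'}v_\circ\in W(V')\otimes A$. Then \eqref{eq:inSL} for $V'$ gives $c_{V'}^{\dim V'}=1$. If $V'$ is self-dual, the inverse of any element of $G_-(\Bbbk)$ acts on $V'$ as its adjoint for the invariant form. This is a linear relation, so it gives $c_{V'}^2=1$. Finally, an element of $1+t^{-1}\mathfrak m[t^{-1}]$ of order prime to $p$ equals $1$.
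\end{proof}

\section{The Sugawara equation and Iwahori-fixed lattices}\label{sec:iwahori}

\subsection{A linear equation for $W$}
Put $\fg_+=\fg[[t]]$ and $\fg_-=t^{-1}\fg[t^{-1}]$. They are isotropic and dual to each other for $\langle x,y\rangle=\Res(x,y)$. Let $x_i$ and $y_i$ run over the dual bases $J_at^{-1-j}$ and $J^at^j$, for $j\geq0$, and define
\[
S=\sum_i\hat x_i\,\hat y_i.
\]
On $\fg$ we have $\tr_V(xy)=d\,(x,y)$ for some $d\in\Bbbk$, and the Killing form is $2h^\vee(x,y)$.

In characteristic zero, the next statement is the Sugawara formula for the translation operator. We give a direct proof, since in characteristic $p$ we cannot assume that $\hg$ generates $W$ from the vacuum.

\begin{Proposition}\label{prop:sugawara}
The operator $S+(d+h^\vee)\hat\partial$ vanishes on $W$.
\end{Proposition}

\begin{proof}
Let $g\in G_-(\Bbbk)$. Put $\gamma=\Ad(g^{-1})\in GL(\fg)_-$ and $\xi=g^{-1}g'\in\fg_-$. By Lemma \ref{lem:graph}(3),
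\[
g^{-1}Sg\,v_\circ=\sum_i\widehat{\gamma x_i}\,\Big(\widehat{\pi_-\gamma y_i}-d\,\langle y_i,g'g^{-1}\rangle\Big)v_\circ.
\]
The scalar terms contribute $-d\,\hat\xi v_\circ$, because $\gamma(g'g^{-1})=\xi$.

Let $\phi=\phi_\gamma:\fg_+\to\fg_-$ be the map with graph $\gamma\fg_+$. The families $\gamma x_i$ and $\pi_+\gamma y_i$ are again dual bases, and $\pi_-\gamma y_i=\phi(\pi_+\gamma y_i)$. So the remaining terms sum to $\sum_i\hat x_i\,\widehat{\phi y_i}\,v_\circ$. Since $\gamma\fg_+$ is isotropic, the tensor $\sum_ix_i\otimes\phi y_i$ is skew-symmetric. The sum therefore equals $\hat\eta v_\circ$, where $\eta=\frac12\sum_i[x_i,\phi y_i]$.

For $z\in\fg[t]$, apply Lemma \ref{lem:graph}(2) to the vector space $\fg$. Since $\gamma'\gamma^{-1}=-\ad\xi$, we get
\[
2\langle\eta,z\rangle=-\tr\big(\pi_+(\ad z)\phi\big)=-\Res\tr(\ad z\ad\xi)=-2h^\vee\langle\xi,z\rangle.
\]
Thus $\eta=-h^\vee\xi$, and $Sgv_\circ=-(d+h^\vee)\,g\hat\xi v_\circ=-(d+h^\vee)\,\hat\partial gv_\circ$. Now use \eqref{eq:span}.
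\end{proof}

\subsection{Two constraints on a fixed lattice}
Let $I\subset G[[t]]$ be the preimage of $B$, and let $\Gm$ act by loop rotation. In this subsection $V$ is a nontrivial restricted simple module with highest weight $\lambda$, and $v_-$ is a lowest weight vector.

Suppose that $L\in\cZ(\Bbbk)$ is fixed by $I\rtimes\Gm$. By \eqref{eq:inSL} we have $tL\subseteq L$. Thus $L=\prod_jV_jt^j$ for an increasing sequence of $B$-submodules $V_j\subseteq V$, and
\begin{equation}\label{eq:slow}
\fg V_j\subseteq V_{j+1}.
\end{equation}
For a simple root $\alpha_s$, let $\omega_s$ be the fundamental coweight. Let $\fu_s$ be the span of the $e_\alpha$ with $\langle\alpha,\omega_s\rangle>0$.

\begin{Lemma}\label{lem:secondorder}
If $f_sV_i\not\subseteq V_i$, then $\fu_sV_j\subseteq V_{j-1}$ for all $j\neq i,i+1$.
\end{Lemma}

\begin{proof}
Choose a homogeneous basis of $V[t,t^{-1}]$ adapted to $L$. Grade $\cF$ by the number of factors in which a basic wedge differs from $[L]$. For an operator $y$, let $\bar y:L\to V((t))/L$ be the induced map. The vector $\hat y[L]$ has components only in degrees $0$ and $1$. The degree $2$ component of $\hat x\hat y[L]$, viewed as a map $\bigwedge^2L\to\bigwedge^2(V((t))/L)$, is up to an overall sign
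\[
u\wedge v\longmapsto\bar xu\wedge\bar yv+\bar yu\wedge\bar xv.
\]
By Proposition \ref{prop:sugawara}, the degree $2$ component of $S[L]$ is zero. Since $L$ is stable under $\fb+t\fg[[t]]$, the only terms of $S$ that contribute are $c_\alpha e_\alpha(-1)f_\alpha(0)$, where $\alpha>0$ and $c_\alpha\neq0$.

Evaluate this component on $ut^i\wedge vt^j$, with $u\in V_i$ and $v\in V_j$. The two kinds of terms have $t$-degrees $\{i-1,j\}$ and $\{i,j-1\}$. These pairs are different because $j\neq i$, and the second has distinct entries because $j\neq i+1$. Therefore
\[
\sum_{\alpha>0}c_\alpha\,f_\alpha u\otimes e_\alpha v=0\qquad\text{in }(V/V_i)\otimes(V/V_{j-1}).
\]
If $u$ is a weight vector, the vectors $f_\alpha u$ have distinct weights, so each term vanishes. Hence $f_\alpha V_i\not\subseteq V_i$ implies $e_\alpha V_j\subseteq V_{j-1}$.

If $\langle\alpha,\omega_s\rangle>0$, we can pass from $\alpha$ to $\alpha_s$ through roots by subtracting simple roots. So the $\fb$-submodule of $\fg$ generated by $f_\alpha$ contains $f_s$. As $V_i$ is $\fb$-stable, it follows that $f_\alpha V_i\not\subseteq V_i$.
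\end{proof}

A \emph{graded complement} to $L$ is a subspace $L^-=\bigoplus_jV_j^-t^j$ with $V=V_j\oplus V_j^-$ for all $j$.

\begin{Lemma}\label{lem:complement}
No graded complement to $L$ contains $G_-(\Bbbk)\,v_-$.
\end{Lemma}

\begin{proof}
Suppose $L^-$ does. In a basis adapted to $L$ and $L^-$, consider the Pl\"ucker coordinate indexed by $L$. It is nonzero exactly on those points of $\SGr$ that meet $L^-$ trivially. For $g\in G_-(\Bbbk)$ we have $gv_-\in gL_\circ\cap L^-$, so this coordinate vanishes on $W$ by \eqref{eq:span}. It does not vanish on $[L]\in W$, a contradiction.
\end{proof}

\subsection{Uniqueness of the fixed point}

\begin{Proposition}\label{prop:fixed}
For $V$ as in Theorem \ref{thm:B}, the only point of $\cZ(\Bbbk)$ fixed by $I\rtimes\Gm$ is $L_\circ$.
\end{Proposition}

\begin{proof}
Let $L$ be a fixed point. If $V=V'\oplus V''$, then \eqref{eq:sum} shows that $L$ is stable under scaling $V'$. Hence $L=L'\oplus L''$, and \eqref{eq:sum} also gives $L'\in\cZ(V')$ and $L''\in\cZ(V'')$. So we may assume that $V$ is simple and nontrivial.

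Suppose $L\neq L_\circ$. Let $i_0$ be the least index with $V_{i_0}\neq0$, and $i_1$ the greatest with $V_{i_1}\neq V$. Since $L$ has charge $0$, we have $i_0\leq-1$ and $i_1\geq0$. Since $V=U(\fb)v_-$, we have $v_-\notin V_0$. Neither $V_{i_0}$ nor $V_{i_1}$ is $\fg$-stable, so we can choose $r,s$ with
\[
f_rV_{i_0}\not\subseteq V_{i_0},\qquad f_sV_{i_1}\not\subseteq V_{i_1}.
\]
We will contradict Lemma \ref{lem:complement}.

\smallskip
\noindent\emph{Case 1: $i_0=-1$ and $i_1=0$.}
Lemma \ref{lem:secondorder} gives $\fu_sV_{-1}=0$. A nonzero weight vector killed by $\fu_s$ generates $V$ under the opposite parabolic subalgebra. So every weight of $V_{-1}$ maximizes $\omega_s$ among the weights of $V$.

We claim that $V_{-1}\cap\fg v_-=0$. Otherwise $0\neq e_\alpha v_-\in V_{-1}$ for some $\alpha>0$. Let $\mu$ be the weight of $v_-$, and put $n=-\langle\mu,\alpha^\vee\rangle\geq1$. Since $\mu$ minimizes $\omega_s$ and $\mu+\alpha$ maximizes it, we have $\langle\alpha,\omega_s\rangle>0$. The reflection $\mu+n\alpha$ of $\mu$ is also a weight, so $n=1$. But then $v_-=f_\alpha e_\alpha v_-$ lies in $V_0$ by \eqref{eq:slow}, which is false. This proves the claim.

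We can therefore choose a graded complement that contains
\[
\Bbbk v_-+t^{-1}\fg v_-+t^{-2}V[t^{-1}].
\]
This space contains $G_-(\Bbbk)v_-$, a contradiction.

\smallskip
\noindent\emph{Case 2: $i_1-i_0\geq2$.}
Lemma \ref{lem:secondorder} gives $\fu_sV_{i_0}=0$ and $\fu_sV_{i_0+1}\subseteq V_{i_0}$. By \eqref{eq:slow}, the space $[\fu_s,\fg]$ preserves $V_{i_0}$, so it does not contain $f_r$. Suppose $r\neq s$, and let $\beta$ be the sum of the simple roots on the path from $r$ to $s$ in the Dynkin diagram. Then $[e_{\beta-\alpha_r},f_\beta]$ is a nonzero multiple of $f_r$ lying in $[\fu_s,\fg]$. Hence $r=s$.

We may now apply Lemma \ref{lem:secondorder} to $s$ with both $i=i_0$ and $i=i_1$. This gives $\fu_sV_j\subseteq V_{j-1}$ for every $j$.

Grade $\fg$ by $\omega_s$. The pieces of degree $\pm1$ generate a nonzero ideal, hence all of $\fg$. Let $V^{(m)}$ be the sum of the weight spaces of weights $\mu$ with $\langle\lambda-\mu,\omega_s\rangle=m$. For each $k$, the space
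\[
M_k=\bigoplus_m\big(V_{k+m}\cap V^{(m)}\big)
\]
is stable under the pieces of degree $\pm1$, so it is $0$ or $V$. The highest weight vector lies in $M_{i_0}$ but not in $M_{i_0-1}$. Thus $M_{i_0}=V$ and $M_{i_0-1}=0$, which means that
\[
V_j=\bigoplus_{m\leq j-i_0}V^{(m)}.
\]
Since $\fg$ acts faithfully, \eqref{eq:slow} now shows that $\fg$ lives in degrees $-1,0,1$.

Let $\sigma$ act on $V^{(m)}$ by $t^{m+i_0}$. Then $L=\sigma L_\circ$, and $L^-=\sigma L_\infty$ is a graded complement containing $v_-$. For $g\in G_-(\Bbbk)$ we have $\sigma^{-1}g\sigma=t^{\omega_s}gt^{-\omega_s}$. In the expansion $\Ad(g)=1+t^{-1}\ad x+\cdots$, the operator $\ad x$ changes degree by at most $1$, and the later coefficients change it by at most $2$. Hence $\Ad(t^{\omega_s}gt^{-\omega_s})$ is regular at $t=\infty$. As $G\to GL(\fg)$ is finite, $t^{\omega_s}gt^{-\omega_s}$ lies in $G(\Bbbk[t^{-1}])$, and so it preserves $L_\infty$. Thus $g$ preserves $L^-$, and $G_-(\Bbbk)v_-\subseteq L^-$. This is again a contradiction.
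\end{proof}

\subsection{The proof of Theorem \ref{thm:B}}
Let $\mathcal U\subseteq\SGr$ be the union of the $G(\Bbbk((t)))$-translates of the open set $X_\circ\neq0$. Intersect the closed set $\cZ\setminus\mathcal U$ with one of the finite-dimensional Grassmannians that exhaust $\SGr$. The result is a projective algebraic set on which $I\rtimes\Gm$ acts through a connected solvable algebraic group. It has no fixed point, by Proposition \ref{prop:fixed} and because $L_\circ\in\mathcal U$. By Borel's fixed point theorem it is empty.

Every point of $\cZ$ over a test ring $A$ is therefore a translate of a point described in Proposition \ref{prop:bigcell}. For $A=\Bbbk$ we have $c=1$, which proves (1). Under the hypothesis of (2) we have $c=1$ for every $A$, so $\cZ(A)=\Gr_G(A)$. Two closed subschemes of a finite-dimensional Grassmannian coincide if they have the same points over all test rings. This proves (2). \qed

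\section{Frobenius twists}

We now show that the word ``restricted'' cannot be deleted from Theorem \ref{thm:B}. Let $G$ be simple and let $p>0$ be arbitrary. Write $\Fr$ for the Frobenius endomorphism, $\theta$ for the highest root, and $x_\theta$ for its root subgroup. The Dynkin index of a representation is the integer $\frac12\sum_\mu\langle\mu,\theta^\vee\rangle^2$, where weights are counted with multiplicity.

\begin{Proposition}\label{prop:frobenius}
Let $V$ be a representation of $G\times G$ on which $\fg\oplus\fg$ acts faithfully. Suppose its Dynkin index $d$ for the first factor is less than $p$. Let $G$ act on $V$ through $g\mapsto(g,\Fr g)$. Then $\cZ(\Bbbk)\neq\Gr_G(\Bbbk)$.
\end{Proposition}

\begin{proof}
Consider the $\cF$-valued polynomial
\[
\tau(a,b)=\big(x_\theta(at^{-1}),\,x_\theta(bt^{-p})\big)\,v_\circ.
\]
The coefficient of $a^i$ in $\tau(a,0)$ has energy $i$. As $a\to\infty$, the corresponding lattice tends to $(t^{-\theta^\vee},1)L_\circ$, which has energy $d$. So $\tau(a,0)$ has degree $d$. The vector $\tau(a,b)$ is obtained from it by a linear operator independent of $a$. Hence
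\[
\tau(a,b)=\sum_{i<p}\ \sum_ja^ib^j\,\tau_{ij}.
\]
We have $\tau(a,a^p)\in W$ for all $a$, and the exponents $i+pj$ are distinct. Thus every $\tau_{ij}$ lies in $W$. In particular $\tau(0,1)\in W$, so $(1,x_\theta(t^{-p}))L_\circ$ lies in $\cZ(\Bbbk)$.

Suppose this lattice equals $(g,\Fr g)L_\circ$. Since $G\times G\to GL(V)$ is finite, both $g$ and $(\Fr g)^{-1}x_\theta(t^{-p})$ lie in $G(\Bbbk[[t]])$. Then $x_\theta(t^{-p})\in G(\Bbbk[[t]])$, which is absurd.
\end{proof}

\begin{Example}
For $SL_2$, the proposition applies to $\Bbbk^2\oplus\Fr^*\Bbbk^2$ in every positive characteristic. For odd $p$ it applies to the self-dual simple module $\Bbbk^2\otimes\Fr^*\Bbbk^2$ of highest weight $p+1$. For any simple $G$ and $p>2h^\vee$, it applies to $\fg\oplus\Fr^*\fg$.
\end{Example}

\section{Questions}

By Proposition \ref{prop:bigcell}, the only possible difference between $\cZ$ and $\Gr_G$ in Theorem \ref{thm:B} consists of infinitesimal scalar loops on summands that are not self-dual and have dimension divisible by $p$.

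\begin{Question}
Does Theorem \ref{thm:B}(2) hold without its hypothesis on the summands?
\end{Question}

The proof of Theorem \ref{thm:A} uses complete reducibility and positivity, and neither is available in characteristic $p$.

\begin{Question}
In the situation of Theorem \ref{thm:B}(2), do Pl\"ucker relations and linear forms generate the homogeneous ideal of $\Gr_G$?
\end{Question}

\end{document}
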